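\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bmm}{{\mathbf m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sh}{{\rm s}}
\newcommand{\lo}{{\rm l}}
\begin{document}

\title{Exact Length Dependence of the Optical Spectra of\\
Inhomogeneous Helical Cylindrical Aggregates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the length dependence of the absorption, linear dichroism, and circular dichroism spectra of helical cylindrical aggregates with dipole-dipole interactions and Gaussian diagonal disorder. Earlier treatments relied on simulations or on the coherent potential approximation (CPA). We prove that, for every nonzero disorder strength and uniformly in frequency, each averaged spectrum of a cylinder of $L$ rings has the form $LS_{\rm b}+S_{\rm e}+S_{\rm d}/L+O(L^{-2})$. The function $S_{\rm d}$ is expressed in closed form through the response of the infinite cylinder, with coefficients that do not depend on the disorder. For absorption and linear dichroism we obtain two further terms, including a logarithmic one. It follows that no amount of disorder makes the circular dichroism of the chlorosome model saturate exponentially with length. The expansion also yields the spectra per molecule of all longer cylinders from data at lengths $L$ and $2L$, with an error $O(L^{-4})$ for absorption and linear dichroism and $O(L^{-3})$ for circular dichroism. Finally, we show that the finite-size CPA of Didraga and Knoester is exact through the fourth spectral moment, and we calculate its error in the fifth.
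\end{abstract}

\maketitle

\section{Introduction}

Tubular molecular aggregates occur in nature as the chlorosome antennas of green bacteria, and they are prepared in the laboratory from dyes such as the carbocyanine C8S3. Their lengths range from tens of nanometers to microns and vary between samples. Since their structure is inferred to a large extent from absorption, linear dichroism (LD), and circular dichroism (CD) spectra, one needs to know how these spectra depend on length.

For homogeneous cylinders, exciton calculations revealed a pronounced length dependence of the CD spectrum \cite{DKK,DKchiral}. Prokhorenko {\it et al.}\ \cite{PSH} suggested that it survives static disorder. Didraga and Knoester \cite{DK} demonstrated this for a chlorosome model at one disorder strength and for up to 250 rings, although the optically active excitons covered only tens of molecules. They used simulations and a version of the coherent potential approximation (CPA) adapted to open ends, whose accuracy they established by numerical comparison. Later work showed that localization in tubes can be unusually weak \cite{BVMK}. The most systematic study of size effects that we know of is that of Bondarenko {\it et al.}\ \cite{BJK}, whose simulations of C8S3 tubes show length effects in absorption up to about 150\,nm. These studies do not provide a law for the approach to the infinite cylinder.

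Analytical results exist for related problems. End effects in the optical activity of ordered helices are a classic subject \cite{TWB}, and a correction proportional to the inverse length is used empirically for polypeptides \cite{CYC}. For the static polarizability of ordered insulating chains, Kudin {\it et al.}\ \cite{KCR} traced power-law convergence to quasi-one-dimensional electrostatics. A size expansion around the CPA is available for aggregates with all-to-all coupling \cite{RKY}. For disordered chains with power-law hopping, including the dipolar power, localization has recently been proved at all disorder strengths \cite{JS}. None of these results controls the averaged spectra of a finite disordered cylinder inside the exciton band, where there is no energy gap.

In this paper we obtain such control for the model of Ref.~\cite{DK}. We keep all dipolar interactions, add no homogeneous broadening, and allow any nonzero disorder strength. The main result, Eqs.~(\ref{mainP}) and (\ref{mainQ}), is an asymptotic expansion in the length with a remainder that is uniform in frequency. Its terms beyond the bulk and end contributions contain no new unknown functions. To our knowledge these relations are new for disordered aggregates, and the one for the CD is new even without disorder.

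Section~\ref{model} defines the model and reduces the spectra to three response functions. In Sec.~\ref{method} we construct an expansion of the averaged Green's function that converges at real frequencies. The length dependence is derived in Sec.~\ref{results}. Section~\ref{conseq} applies it to size saturation and examines the modified CPA, and Sec.~\ref{concl} concludes.

\section{Model and quantities of interest}\label{model}

\paragraph{Aggregate structure and Hamiltonian.}
As in Ref.~\cite{DK}, we consider $L$ rings ($N_1$ in that paper) of radius $R$ and spacing $h$. Each holds $N_2\ge3$ molecules, and $N=LN_2$. Molecule $\bn=(x,n_2)$ lies on ring $x$ at azimuth $\phi_\bn=2\pi n_2/N_2+x\gamma$. The tangential, radial, and axial components of its transition dipole are $\mu\sin\beta\cos\alpha$, $\mu\sin\beta\sin\alpha$, and $\mu\cos\beta$.

We set $\hbar=1$ and measure frequencies from the mean molecular transition. The one-exciton Hamiltonian is
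\begin{equation}
H=K+{\rm diag}(\epsilon_\bn),
\end{equation}
where the $\epsilon_\bn$ are independent, with a Gaussian density ${\cal P}$ of zero mean and standard deviation $\sigma>0$. The interaction matrix $K$ has zero diagonal. For $\bmm=(y,m_2)\ne\bn$, put $Z=(x-y)h$, $\xi=\phi_\bn-\phi_\bmm$, and $\rho^2=Z^2+2R^2(1-\cos\xi)$. The dipole-dipole interaction then reads
\begin{align}
K_{\bn\bmm}={}&\frac{\mu^2}{\rho^3}(\cos^2\beta+\sin^2\beta\cos\xi)\nonumber\\
&-\frac{3\mu^2}{\rho^5}\left[(Z\cos\beta+R\sin\beta\cos\alpha\sin\xi)^2-R^2\sin^2\beta\sin^2\alpha\,(1-\cos\xi)^2\right].\label{K}
\end{align}
The ends of the cylinder are open.

\paragraph{Optical spectra.}
Let $G(\omega)=(\omega-H)^{-1}$ and let $\bar G=\langle G\rangle$ be its disorder average. The three spectra have the form $S(\omega)=-\pi^{-1}\im\Tr X\bar G(\omega+i0)$, with \cite{DKK,DK}
\begin{align}
X^{\rm A}_{\bn\bmm}&=\tfrac13\mu^2(\cos^2\beta+\sin^2\beta\cos\xi),\qquad
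X^{\rm LD}_{\bn\bmm}=\mu^2(\cos^2\beta-\tfrac12\sin^2\beta\cos\xi),\nonumber\\
X^{\rm CD}_{\bn\bmm}&=\frac{\pi\mu^2}{6\lambda}\left[R'(1-\cos\xi)-Z\sin^2\beta\sin\xi\right],\qquad R'=R\sin2\beta\cos\alpha .
\end{align}
The wavelength $\lambda$ is treated as a constant prefactor.

For $\nu=0,\pm1$ we introduce the ring states $|x\rangle=N_2^{-1/2}\sum_{n_2}e^{i\nu\phi_\bn}|\bn\rangle$ and write $g_\nu(x,y)=\langle x|\bar G|y\rangle$ and $J_\nu(x-y)=\langle x|K|y\rangle$. Both $K$ and $\bar G$ commute with the rotation $n_2\to n_2+1$. Products of these operators therefore reduce to products of the kernels $J_\nu$ and $g_\nu$ at fixed $\nu$. We define
\begin{equation}
P_\nu(L)=\sum_{x,y=1}^Lg_\nu(x,y),\qquad Q(L)=i\sum_{x,y=1}^L(x-y)\,g_1(x,y).
\end{equation}
As $\bar G$ is a symmetric matrix, $N_2P_\nu=\sum\cos(\nu\xi)\,\bar G_{\bn\bmm}$ and $N_2Q=\sum(x-y)\sin\xi\,\bar G_{\bn\bmm}$. Hence
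\begin{align}
{\rm A}&=-\frac{N_2\mu^2}{3\pi}\im\left[\cos^2\beta\,P_0+\sin^2\beta\,P_1\right],\nonumber\\
{\rm LD}&=-\frac{N_2\mu^2}{\pi}\im\left[\cos^2\beta\,P_0-\tfrac12\sin^2\beta\,P_1\right],\label{spectra}\\
{\rm CD}&=-\frac{N_2\mu^2}{6\lambda}\im\left[R'(P_0-P_1)-h\sin^2\beta\,Q\right].\nonumber
\end{align}

\paragraph{Interaction between distant rings.}
For large $|Z|$, Eq.~(\ref{K}) gives
\[
K_{\bn\bmm}=\mu^2\,\frac{\sin^2\beta\cos\xi-2\cos^2\beta}{|Z|^3}-3\mu^2R'\,\frac{\sgn(Z)\sin\xi}{Z^4}+O(|Z|^{-5}).
\]
We multiply by $e^{-i\nu\xi}$ and sum around a ring. Because $N_2\ge3$, the sums of $e^{i\xi}$ and $e^{2i\xi}$ vanish, and
\begin{equation}\label{tail}
J_\nu(r)=\frac{a_\nu}{|r|^3}+ic_\nu\frac{\sgn r}{r^4}+O(|r|^{-5}),
\end{equation}
with $c_0=0$ and
\begin{equation}\label{coeff}
a_0=-\frac{2N_2\mu^2\cos^2\beta}{h^3},\qquad
a_{\pm1}=\frac{N_2\mu^2\sin^2\beta}{2h^3},\qquad
c_{\pm1}=\pm\frac{3N_2\mu^2R'}{2h^4}.
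\end{equation}
The block of $K$ that connects two rings a distance $r$ apart has norm at most $k(r)=\sum_{m_2}|K_{\bn\bmm}|=O(|r|^{-3})$. In particular, $v=\sum_r|r|k(r)$ is finite.

\section{Convergent expansion of the averaged Green's function}\label{method}

Our method combines two known devices. The first is a shift of the disorder integrations into the complex plane, which has been used at strong disorder or extreme energies \cite{ET,CFS,KKN}. The second is a random walk expansion built on a smooth partition of unity \cite{Balaban}. In a cylinder their combination converges for every $\sigma$. The reason is that a shift of order $\kappa$ provides damping over a number of rings of order $1/\kappa$, while its cost is only of order $\kappa^2$ per molecule.

We fix an integer $\ell$ and a frequency $\kappa$ by
\begin{equation}\label{ell}
\ell\ge4000\,N_2v^2/\sigma^2,\qquad\kappa=8\pi v/\ell .
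\end{equation}
In this section and the next, $\im\omega\ge-\kappa$. Constants $C$ and those implied by $O(\cdot)$ depend only on the ring geometry, $\mu$, and $\ell$. They do not depend on $\omega$, on the length, or on the cutoff $D$ introduced below. The cylinder may occupy any interval $\Lambda$ of rings, at first a finite one.

\paragraph{Walks on blocks of rings.}
For $\im\omega>0$, $G$ is bounded and analytic in each $\epsilon_\bn$ in the lower half plane. Moving all contours to $\im\epsilon_\bn=-2\kappa$ gives
\begin{equation}\label{shift}
\bar G(\omega)=\langle G(z)\rangle_\kappa\equiv\Big\langle G(z)\prod_\bn\Phi(\epsilon_\bn)\Big\rangle,\qquad
\Phi(\epsilon)=e^{(2i\kappa\epsilon+2\kappa^2)/\sigma^2},
\end{equation}
where $z=\omega+2i\kappa$. This continues $\bar G$ analytically to $\im\omega>-2\kappa$. Since $\langle\Phi\rangle=1$, molecules on which a function does not depend drop out of its average $\langle\cdot\rangle_\kappa$. This average also factorizes for functions of disjoint sets of molecules.

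Define the blocks $I_j=\{x:|x-j\ell|<\ell\}$. Let $\theta_j(x)=\cos[\pi(x-j\ell)/2\ell]$ on $I_j$ and $\theta_j=0$ elsewhere, so that $\sum_j\theta_j^2=1$. Let $G_j$ be the Green's function at $z$ of the isolated piece $I_j\cap\Lambda$; it obeys $\|G_j\|\le1/\kappa$. Commuting $\theta_j$ past $H$, we find
\[
(z-H)\sum_j\theta_jG_j\theta_j=1-\sum_j[K,\theta_j]G_j\theta_j .
\]
Iteration expresses $G(z)$ as a sum over walks $w=(j_0,\ldots,j_n)$, $n\ge0$:
\begin{equation}\label{walk}
G(z)=\sum_wG_w,\qquad G_w=\theta_{j_0}G_{j_0}T_{j_0j_1}G_{j_1}\cdots T_{j_{n-1}j_n}G_{j_n}\theta_{j_n}.
\end{equation}
Here $T_{ij}$ is $\theta_i[K,\theta_j]$ with its columns restricted to $I_j$. Splitting $T_{ij}$ according to the ring distance $r$ shows that $\|T_{ij}\|\le\tau(i-j)$, where
\[
\tau(m)=\sum_{r:\,|r-m\ell|<2\ell}\min\{1,\pi|r|/2\ell\}\,k(r).
\]
Each $r$ occurs for at most four values of $m$, so $\sum_m\tau(m)\le2\pi v/\ell=\kappa/4$. The series (\ref{walk}) thus converges absolutely, uniformly in the disorder.

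A block holds fewer than $2\ell N_2$ molecules, and by Eq.~(\ref{ell})
\[
|\Phi|^{2\ell N_2}=\exp(256\pi^2N_2v^2/\ell\sigma^2)<2 .
\]
The average (\ref{shift}) therefore costs at most a factor 2 per block visited:
\begin{equation}\label{W}
\|\langle G_w\rangle_\kappa\|\le W(w)\equiv\frac2\kappa\prod_{i=1}^nt(j_i-j_{i-1}),\qquad t=\frac{2\tau}{\kappa}.
\end{equation}
Here $\sum_mt(m)\le\frac12$ and $t(m)=O(|m|^{-3})$. The same argument bounds the average of a product of several $G_w$ by the product of their weights $W$.

The term $G_w$ depends on the disorder and on $\Lambda$ only inside the blocks visited by $w$. By dominated convergence, $g_\nu(x,y)$ therefore has a limit when $\Lambda$ grows to a half line or to $\Z$, and the limit is given by the same series. On $\Z$ it depends only on $x-y$, by helical symmetry.

\paragraph{Weight of long walks.}
We call $\ell|j_i-j_{i-1}|$ the size of a step and $|w|=2\ell+\sum_i\ell|j_i-j_{i-1}|$ the length of a walk. Any two rings visited by $w$ are less than $|w|$ apart. For walks with a prescribed first or last block and $u\ge1$,
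\begin{equation}\label{long}
\sum_{|w|\ge u}W(w)\le Cu^{-2},\qquad\sum_{|w|\ge u}|w|\,W(w)\le Cu^{-1}.
\end{equation}
To see this it suffices to take $u\ge4\ell$. An $n$-step walk of length at least $u$ then has a step of size at least $u/2n$. Such walks weigh at most $Cn2^{-n}(n/u)^2$, which is summable over $n$. The second bound follows from the first by summing over the ranges $2^iu\le|w|<2^{i+1}u$.

Now choose an integer $D\ge4\ell$ and split $K=K^\sh+K^\lo$, where $K^\lo$ contains the interactions over more than $D$ rings. Quantities calculated with $K^\sh$ carry a superscript s. They obey all bounds above with the same constants, but only steps smaller than $D+2\ell$ now contribute. For such walks,
\begin{equation}\label{longs}
\sum_{|w|\ge u}W(w)\le Cu^{-4},\qquad\sum_{|w|\ge u}|w|\,W(w)\le Cu^{-3}\qquad(u\ge4D).
\end{equation}
Indeed, after removal of the largest step the remaining ones add up to at least $u-D-4\ell\ge u/2$. There are thus two steps of size at least $u/2n$, and the weight is at most $Cn^22^{-n}(n/u)^4$.

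\paragraph{A single long jump.}
From here on we suppress $\nu$ where possible. Let $J^\lo(r)=J(r)$ for $|r|>D$ and $J^\lo(r)=0$ otherwise. For every $\Lambda$ and $x\in\Lambda$,
\begin{equation}\label{jump}
\sum_y\left|g(x,y)-g^\sh(x,y)-(g^\sh J^\lo g^\sh)(x,y)\right|\le CD^{-4}.
\end{equation}
For the proof, we insert the walk expansions into the identity
\[
G=G^\sh+G^\sh K^\lo G^\sh+G^\sh K^\lo G^\sh K^\lo G
\]
at frequency $z$ and average. The norms of the parts of $K^\lo$ that connect a given block to all others sum to $O(D^{-2})$. The last term therefore contributes $O(D^{-4})$.

In the middle term, $\langle G^\sh_wK^\lo G^\sh_{w'}\rangle_\kappa$ factorizes unless $w$ and $w'$ share a ring. If they do, $|w|+|w'|>D$, because $K^\lo$ bridges more than $D$ rings. One of the walks then has length at least $D/2$, which by Eq.~(\ref{long}) supplies a second factor $O(D^{-2})$. This proves Eq.~(\ref{jump}) for finite $\Lambda$, and the infinite cases follow by taking limits.

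\paragraph{Polarization near an end.}
We define the profiles
\begin{align*}
p_\Lambda(x)&=\sum_yg(x,y),& q_\Lambda(x)&=i\sum_y(x-y)g(x,y),\\
\tilde p_\Lambda(x)&=\sum_yg(y,x),&\tilde q_\Lambda(x)&=i\sum_y(y-x)g(y,x).
\end{align*}
They are bounded. Since $g_\nu(y,x)=g_{-\nu}(x,y)$, every estimate for $p$ and $q$ has a counterpart for $\tilde p$ and $\tilde q$. On the infinite cylinder they are constants,
\begin{equation}
\chi=p_\Z=\tilde p_\Z,\qquad\zeta=q_\Z=\tilde q_\Z .
\end{equation}
The end corrections are $\delta_+(x)=p_{[1,\infty)}(x)-\chi$ and $\delta_-(x)=p_{(-\infty,-1]}(-x)-\chi$, for $x\ge1$. In the same way, $\tilde\delta_\pm$, $e_\pm$, and $\tilde e_\pm$ are formed from $\tilde p$, $q$, and $\tilde q$.

A walk contributes to $\delta_\pm(x)$ or $e_\pm(x)$ only if it reaches past the end, so that $|w|>x$. It contributes to $p_{[1,L]}-p_{[1,\infty)}-p_{(-\infty,L]}+p_\Z$ only if it reaches past both ends, so that $|w|>L$. Equation~(\ref{long}) thus yields
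\begin{align}
p_{[1,L]}(x)&=\chi+\delta_+(x)+\delta_-(L+1-x)+O(L^{-2}),&\delta_\pm(x)&=O(x^{-2}),\nonumber\\
q_{[1,L]}(x)&=\zeta+e_+(x)+e_-(L+1-x)+O(L^{-1}),& e_\pm(x)&=O(x^{-1}).\label{profile}
\end{align}
Summing over $x$ gives the preliminary estimates
\begin{equation}\label{prelim}
P(L)=L\chi+b+O(L^{-1}),\qquad Q(L)=L\zeta+O(\ln L),
\end{equation}
where $b=\sum_{x\ge1}[\delta_+(x)+\delta_-(x)]$.

For $K^\sh$, Eq.~(\ref{longs}) improves each bound in Eq.~(\ref{profile}) by two powers once $L\ge4D$ or $x\ge4D$, respectively. Hence, for $L\ge4D$,
\begin{equation}\label{short}
P^\sh(L)=L\chi^\sh+b^\sh+O(L^{-3}),\qquad Q^\sh(L)=L\zeta^\sh+d^\sh+O(L^{-2}).
\end{equation}
Here $d^\sh=\sum_x(e_+^\sh+e_-^\sh)=\sum_x(\tilde e_+^\sh+\tilde e_-^\sh)=O(\ln D)$. The two sums agree because $q^\sh$ and $\tilde q^\sh$ both add up to $Q^\sh$.

Walks with $|w|\le D$ are unaffected by the cutoff. Therefore
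\begin{equation}\label{compare}
\chi^\sh-\chi=O(D^{-2}),\quad \delta^\sh_\pm-\delta_\pm=O(D^{-2}),\quad
\zeta^\sh-\zeta=O(D^{-1}),\quad b^\sh-b=O(D^{-1}).
\end{equation}
The last estimate follows by summing $\min\{D^{-2},x^{-2}\}$ over $x$.

The combinations $\Delta_\pm=\delta_\pm+\tilde\delta_\mp$ have two exact properties:
\begin{equation}\label{Delta}
\sum_{x\ge1}\Delta_\pm(x)=b\pm i\zeta,\qquad
\Delta_\pm(x)=-\frac{a\chi^2}{x^2}+O(x^{-3}).
\end{equation}
For the first one, note that on $[1,\infty)$
\[
\sum_{x=1}^M[\tilde\delta_+(x)-\delta_+(x)]=\sum_{1\le x\le M<y}[g(y,x)-g(x,y)].
\]
Replacing $g$ by its value on $\Z$ changes only walks longer than $M$, and hence changes the sum by $O(M\cdot M^{-2})$. The limit $M\to\infty$ is thus $\sum_rr\,g_\Z(r,0)=-i\zeta$. The opposite end gives $+i\zeta$, and the first identity follows. The argument applies equally to $K^\sh$.

For the second one, take $x$ large and $D=\lfloor x/4\rfloor$. Since $\sup|J^\lo|=O(x^{-3})$ and $\sum|\delta^\sh_+|\le C$, we have on $[1,\infty)$
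\[
\sum_{y'\ge1}J^\lo(y-y')\,p^\sh(y')=\chi^\sh\sum_{r<x}J^\lo(r)+O\big((1+|y-x|)\,x^{-3}\big).
\]
We multiply by $g^\sh(x,y)$ and sum over $y$. By Eq.~(\ref{long}), $\sum_y(1+|y-x|)|g^\sh(x,y)|\le C$, and $p^\sh(x)=\chi^\sh+O(x^{-4})$. The result is $(\chi^\sh)^2\sum_{r<x}J^\lo(r)+O(x^{-3})$. On $\Z$ the same expression appears with the sum running over all $r$. Subtracting the two and using Eq.~(\ref{jump}), we get
\[
\delta_+(x)=-(\chi^\sh)^2\sum_{r\ge x}J(r)+O(x^{-3})=-\frac{a\chi^2}{2x^2}+O(x^{-3}).
\]
The leading term of $J$ is even in $r$, so $\delta_-$ and $\tilde\delta_\pm$ have the same asymptotic form. This completes the proof of Eq.~(\ref{Delta}).

\section{Exact results for the spectra}\label{results}

\paragraph{The length law.}
Our main result is the following. {\em For every $\sigma>0$ and $N_2\ge3$ there are functions $\chi_\nu$, $b_\nu$, $\zeta$, and $d$, bounded and analytic for $\im\omega>-\kappa$, such that for $\nu=0,1$}
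\begin{align}
P_\nu(L)&=L\chi_\nu+b_\nu+\frac{a_\nu\chi_\nu^2}{L}-\frac{a_\nu\chi_\nu b_\nu}{L^2}
+2a_\nu^2\chi_\nu^3\,\frac{\ln L}{L^3}+O(L^{-3}),\label{mainP}\\
Q(L)&=L\zeta+d+\frac{4a_1\chi_1\zeta-c_1\chi_1^2}{L}+O(L^{-2}).\label{mainQ}
\end{align}
{\em The remainders are uniform in this half plane, and in particular on the whole real axis.} Here $\zeta$ refers to $\nu=1$, and $a_\nu$ and $c_1$ are the constants (\ref{coeff}).

\paragraph{Derivation.}
We first fix $D$ and consider lengths in the window $4D\le L\le16D$. The sign $\doteq$ will denote equality up to a linear function $U+VL$, whose coefficients may depend on $D$ and $\omega$ but not on $L$. Write $(\tilde p,fp)=\sum_{x,y=1}^L\tilde p(x)f(x-y)p(y)$ and $J'(r)=irJ^\lo(r)$. We sum Eq.~(\ref{jump}) over $x$. For $Q$ we use $|x-y|<L$ in the remainder, and split $x-y$ into the displacements along the three factors of $g^\sh J^\lo g^\sh$. This gives
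\begin{align}
P&=P^\sh+(\tilde p^\sh,J^\lo p^\sh)+O(L^{-3}),\label{P1}\\
Q&=Q^\sh+(\tilde p^\sh,J'p^\sh)+(\tilde q^\sh,J^\lo p^\sh)+(\tilde p^\sh,J^\lo q^\sh)+O(L^{-2}).\label{Q1}
\end{align}
By Eq.~(\ref{short}), $P^\sh$ and $Q^\sh$ are linear in $L$ to the accuracy shown.

For $f=J^\lo$ or $f=J'$, insertion of the profiles yields
\begin{equation}\label{form}
(\tilde p^\sh,fp^\sh)=(\chi^\sh)^2\sum_{|r|<L}(L-|r|)f(r)
+\chi^\sh\sum_\pm\sum_{x=1}^L\Delta_\pm^\sh(x)F_\pm(x)+{\cal R},
\end{equation}
where $F_\pm(x)=\sum_{r=1-x}^{L-x}f(\pm r)$. The remainder ${\cal R}$ contains the products of two end corrections, which are bounded by $C\sup|f|$. It also contains smaller terms from the $O(L^{-4})$ error of the profiles. It is $O(L^{-3})$ for $J^\lo$ and $O(L^{-2})$ for $J'$.

The first sum in Eq.~(\ref{form}) involves only the even part of $f$:
\[
\sum_{|r|<L}(L-|r|)f(r)\doteq\sum_{r>L}(r-L)[f(r)+f(-r)].
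\]
By Eq.~(\ref{tail}), the bracket equals $2a/r^3+O(r^{-5})$ for $J^\lo$ and $-2c/r^3+O(r^{-4})$ for $J'$. Since $\sum_{r>L}(r-L)/r^3=1/2L+O(L^{-3})$,
\begin{equation}\label{bulk}
\sum_{|r|<L}(L-|r|)J^\lo(r)\doteq\frac aL+O(L^{-3}),\qquad
\sum_{|r|<L}(L-|r|)J'(r)\doteq-\frac cL+O(L^{-2}).
\end{equation}

For the second sum, let $f_\pm=\sum_{r>D}f(\pm r)$, which does not depend on $L$. If $x\le D$, then $F_\pm(x)=f_\pm-\sum_{r>L-x}f(\pm r)$, and expansion in $x/L$ gives
\begin{align}
F_\pm(x)&=f_\pm-\frac{a}{2L^2}-\frac{ax}{L^3}+O(L^{-3}+x^2L^{-4})&&(f=J^\lo),\label{F1}\\
F_\pm(x)&=f_\pm\mp\frac{ia}{L}\mp\frac{iax}{L^2}+O(L^{-2}+x^2L^{-3})&&(f=J').\label{F2}
\end{align}
For $D<x\le L$ these equations hold trivially, because every term is of the order of the remainder. Equations~(\ref{compare}) and (\ref{Delta}), with the bounds on $\delta_\pm^\sh$, provide the sums we need:
\begin{gather*}
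\sum_{x\le L}\Delta^\sh_\pm=b^\sh\pm i\zeta^\sh+O(L^{-3}),\qquad
\sum_{x\le L}x\,\Delta^\sh_\pm=-a\chi^2\ln L+O(1),\\
\sum_{x\le L}|\Delta_\pm^\sh|=O(1),\qquad \sum_{x\le L}x^2|\Delta^\sh_\pm|=O(L).
\end{gather*}
The products $\chi^\sh f_\pm(b^\sh\pm i\zeta^\sh)$ do not depend on $L$. In the remaining terms, Eq.~(\ref{compare}) allows us to drop the superscript s. We arrive at
\begin{align}
(\tilde p^\sh,J^\lo p^\sh)&\doteq\frac{a\chi^2}{L}-\frac{a\chi b}{L^2}+2a^2\chi^3\frac{\ln L}{L^3}+O(L^{-3}),\label{r1}\\
(\tilde p^\sh,J'p^\sh)&\doteq\frac{2a\chi\zeta-c\chi^2}{L}+O(L^{-2}).\label{r2}
\end{align}
In Eq.~(\ref{r2}), both $b$ and the logarithms cancel between the two signs.

In the two terms of Eq.~(\ref{Q1}) that contain $q^\sh$ or $\tilde q^\sh$, we may replace $p^\sh$ and $\tilde p^\sh$ by $\chi^\sh$. The error is $O(L^{-2})$, since the $q$ profiles are bounded, $\sum|J^\lo|=O(L^{-2})$, and $\sum_x|p^\sh-\chi^\sh|\le C$. To this accuracy the two terms add up to
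\[
2\chi^\sh\zeta^\sh\sum_{|r|<L}(L-|r|)J^\lo(r)+\chi^\sh\sum_\pm\sum_{x=1}^L[e^\sh_\pm(x)+\tilde e^\sh_\mp(x)]F_\pm(x),
\]
with $F_\pm$ from Eq.~(\ref{F1}). There $f_+-f_-=O(L^{-3})$, so that $F_\pm(x)=F_+(1)+O(xL^{-3})$, with $F_+(1)=O(L^{-2})$. The double sum is therefore $2d^\sh F_+(1)+O(L^{-2})$. Together with Eqs.~(\ref{bulk}) and (\ref{r2}), this gives
\begin{equation}\label{r3}
Q\doteq\frac{4a\chi\zeta-c\chi^2}{L}+O\big((1+|d^\sh|)L^{-2}\big).
\end{equation}

It remains to join the windows. Let $D$ run through the large powers of 2. Suppose that a function of $L$ equals $U_D+V_DL+O(\eta_D)$ in each window, where $\eta_D$ is $D^{-3}$, $D^{-2}$, or $D^{-2}\ln D$. Consecutive windows share the points $8D$ and $16D$. Hence $U_{2D}-U_D=O(\eta_D)$ and $V_{2D}-V_D=O(\eta_D/D)$. Summing these differences shows that the function equals $U_\infty+V_\infty L+O(\eta_L)$.

We apply this to $P$ minus the explicit terms of Eq.~(\ref{r1}). Equation~(\ref{prelim}) identifies the linear part as $L\chi+b$, which proves Eq.~(\ref{mainP}).

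For $Q$ we apply it twice. Since $d^\sh=O(\ln D)$, Eq.~(\ref{r3}) first gives Eq.~(\ref{mainQ}) with remainder $O(L^{-2}\ln L)$. In particular $Q-L\zeta=O(1)$. Within a window, Eq.~(\ref{Q1}) gives $Q-Q^\sh=O(1)$, because $\sum|J'|=O(L^{-1})$. Also $L(\zeta^\sh-\zeta)=O(1)$. Equation~(\ref{short}) then shows that $d^\sh=O(1)$, and a second application removes the logarithm. Finally, $\chi$, $b$, $\zeta$, and $d$ are uniform limits of the bounded analytic functions $P/L$, $P-L\chi$, $Q/L$, and $Q-L\zeta$. This completes the derivation.

\paragraph{The three spectra.}
Substitution in Eq.~(\ref{spectra}) shows that each spectrum consists of a bulk term, an end term, and a dipolar term:
\begin{equation}\label{law}
S(\omega;L)=LS_{\rm b}(\omega)+S_{\rm e}(\omega)+S_{\rm d}(\omega)/L+O(L^{-2}).
\end{equation}
Using $hc_1\sin^2\beta=3R'a_1$, we find
\begin{align}
{\rm A}_{\rm d}&=\frac{N_2^2\mu^4}{3\pi h^3}\im\left[2\cos^4\beta\,\chi_0^2-\tfrac12\sin^4\beta\,\chi_1^2\right],\\
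{\rm LD}_{\rm d}&=\frac{N_2^2\mu^4}{\pi h^3}\im\left[2\cos^4\beta\,\chi_0^2+\tfrac14\sin^4\beta\,\chi_1^2\right],\\
{\rm CD}_{\rm d}&=\frac{N_2^2\mu^4}{6\lambda h^3}\im\left[R'(2\cos^2\beta\,\chi_0^2-\sin^2\beta\,\chi_1^2)+2h\sin^4\beta\,\chi_1\zeta\right].\label{CDd}
\end{align}
Disorder enters these expressions only through the response functions of the infinite cylinder.

Equation~(\ref{mainP}) has a simple interpretation. Where $\chi\ne0$, its first four terms are the expansion of $\chi L_*+a\chi^2/L_*$, with $L_*=L+b/\chi$. This describes a uniformly polarized rod of complex effective length $L_*$, whose end charges interact by Coulomb's law. The electrostatic mechanism known for insulating chains \cite{KCR} thus remains exact to this order at resonance, with all multiple scattering by the disorder included.

\paragraph{Larger unit cells and extended dipoles.}
Equation~(\ref{mainP}) also holds when each of the $N_2\ge3$ sites of a ring is a unit cell of several molecules, and when the point dipoles are replaced by neutral distributions of transition charges. This covers the model of Ref.~\cite{BJK}.

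In that case $g_\nu(x,y)$ and $J_\nu(r)$ are matrices in the cell indices, and $N_2$ in Eq.~(\ref{ell}) becomes the number of molecules per ring. We define $P_\nu$ with the unit vector $u_\nu$ whose components on a ring are proportional to $\mu_{\bn,z}$ for $\nu=0$ and to $\mu_{\bn,x}+i\mu_{\bn,y}$ for $\nu=1$. The multipole interaction of coaxial rings conserves the azimuthal index, and its terms of order $r^{-3}$ and $r^{-4}$ contain a dipole. For $N_2\ge3$ only the azimuthal index $\nu$ contributes to these terms. Equation~(\ref{tail}) therefore holds with $a_\nu$ replaced by $a_\nu u_\nu u_\nu^\dagger$ and with a constant matrix $c_\nu$, where
\[
a_0=-\frac{2}{h^3}\sum_{\rm ring}\mu_{\bn,z}^2,\qquad a_1=\frac1{2h^3}\sum_{\rm ring}(\mu_{\bn,x}^2+\mu_{\bn,y}^2).
\]
The profiles are now vectors and obey the same bounds. The matrix $c_\nu$ cancels in $J(r)+J(-r)$; elsewhere in the derivation of Eq.~(\ref{r1}) it enters only the remainders and the constants $f_\pm$. The factor $u_\nu u_\nu^\dagger$ projects the profiles on the scalars used above, so Eq.~(\ref{r1}) is unchanged. We do not claim Eq.~(\ref{mainQ}) for these more general structures.

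\section{Size saturation and comparison with the modified CPA}\label{conseq}

\paragraph{Persistence of the length dependence.}
One might expect localization to make the spectra linear in $L$ up to exponentially small terms. For the CD spectrum this fails at every $\sigma$, provided that
\begin{equation}\label{generic}
R'(2\cos^2\beta-\sin^2\beta)\ne0 .
\end{equation}
The chlorosome model of Ref.~\cite{DK}, with $N_2=6$, $\alpha=189.6^\circ$, and $\beta=36.7^\circ$, satisfies this condition.

To prove the statement, let $\omega\to i\infty$. The identity $G=(1+GH)/\omega$ gives $P_\nu/L=1/\omega+O(|\omega|^{-2})$. With $\hat x$ the ring position operator, $[\hat x,G]=G[\hat x,K]G$ gives $|Q|/L\le v/|\omega|^2$. Both estimates are uniform in $L$ and so hold for $\chi_\nu$ and $\zeta$. The bracket in Eq.~(\ref{CDd}) thus behaves as the quantity (\ref{generic}) divided by $\omega^2$. If it were real on the real axis, reflection would extend it to a bounded entire function. It would then be constant, a contradiction. Being real analytic, ${\rm CD}_{\rm d}$ therefore vanishes only at isolated frequencies.

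The end term obeys a sum rule that does not involve the disorder. Define the moments $M_p(L)=\int\omega^pS\,d\omega=\Tr X\langle H^p\rangle$. Let $Y(r)=\sum_{m_2}X_{\bn\bmm}K_{\bn\bmm}$ for rings a distance $r$ apart. This function is even, and by Eq.~(\ref{tail}) it is $O(|r|^{-3})$ for all three spectra. We have
\begin{equation}\label{sumrule}
M_1(L)=N_2\sum_{|r|<L}(L-|r|)Y(r),\qquad
\lim_{\Omega\to\infty}\int_{-\Omega}^{\Omega}\omega S_{\rm e}(\omega)\,d\omega=-N_2\sum_r|r|Y(r).
\end{equation}
For the second equation, we integrate $\omega$ times $2S(L)-S(2L)=S_{\rm e}+O(1/L)$ over $|\omega|\le\Omega$, with $L=\lceil\Omega^4\rceil$. The remainder contributes $O(\Omega^{-2})$. Frequencies $|\omega|>\Omega$ require $\max|\epsilon_\bn|>\Omega-\|K\|$. Their share of $M_1$ is bounded by a power of $L$ times a Gaussian in $\Omega$, and vanishes too. The limit is thus that of $2M_1(L)-M_1(2L)$, as claimed.

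If the lattice sum in Eq.~(\ref{sumrule}) is nonzero, the spectrum per molecule converges exactly as $1/L$ at all but isolated frequencies, for every $\sigma$.

\paragraph{Why the CD spectrum is more sensitive.}
Reference~\cite{DK} attributed the slow saturation of the CD partly to the distance $Z$ in $X^{\rm CD}$. Power counting indeed permits a term $\ln L$, as in Eq.~(\ref{prelim}). Equation~(\ref{mainQ}) shows that this term cancels. The three spectra follow the same law (\ref{law}) and differ in the relative size of its terms.

This is most evident at fixed $L$ and $\sigma\to\infty$, a broad-line limit of the kind considered in Ref.~\cite{SGA}. We use Eq.~(\ref{shift}) with $2\kappa=\sigma$ and iterate the resolvent identity twice in $K$. This gives $\bar G=g_{\rm m}+g_{\rm m}^2K+O(\sigma^{-3})$, where $g_{\rm m}=\langle(\omega+i0-\epsilon)^{-1}\rangle$ is of order $1/\sigma$. Since $X^{\rm CD}$ has zero diagonal,
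\[
\frac{\rm A}{N}=\frac{\mu^2}{3}{\cal P}(\omega)+O(\sigma^{-2}),\qquad
\frac{\rm CD}{N}=-\frac{M_1^{\rm CD}(L)}{\pi N}\im g_{\rm m}^2+O(\sigma^{-3}).
\]
When the excitons shrink to single molecules, the relative length dependence of the absorption disappears. That of the CD remains and is given by the lattice sum $M_1^{\rm CD}(L)/L$.

\paragraph{Extrapolation to long cylinders.}
Suppose that the averages $P_\nu$ and $Q$ are known at the lengths $L$ and $2L$. Straight lines through these data give $\chi_\nu$ and $\zeta$ with errors $O(L^{-2})$ and $b_\nu$ with error $O(L^{-1})$. These values determine the terms of Eqs.~(\ref{mainP}) and (\ref{mainQ}) that decay with $L$ to within $O(L^{-3})$.

We subtract those terms from the data and fit straight lines again. The errors are now $O(L^{-4})$ for $\chi_\nu$, $O(L^{-3})$ for $b_\nu$ and $\zeta$, and $O(L^{-2})$ for $d$. The length law then predicts the spectra per molecule of {\em every} longer cylinder, including the infinite one. The error is $O(L^{-4})$ for absorption and LD and $O(L^{-3})$ for CD, uniformly in frequency and in the target length. Using the data at length $L$ directly for a much longer cylinder leaves an error of order $1/L$.

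\paragraph{Accuracy of the modified CPA.}
The modified CPA of Ref.~\cite{DK} replaces $\bar G$ by $(\omega-\Sigma-K)^{-1}$. The self-energy is the same on all molecules and solves
\[
\left\langle\frac{\epsilon-\Sigma}{1-(\epsilon-\Sigma)g_*}\right\rangle=0,\qquad
g_*=\frac1N\Tr(\omega-\Sigma-K)^{-1}.
\]
We test it by its moments, as was done for the bulk CPA in Ref.~\cite{VKE}. They are read off from the expansion at $\omega\to i\infty$ of the solution with $\Sigma\to0$. Writing $k_p=\Tr K^p/N$, we have
\[
\Sigma=\sigma^2g_*+\sigma^4g_*^3+O(|\omega|^{-5})
=\frac{\sigma^2}{\omega}+\frac{2\sigma^4+\sigma^2k_2}{\omega^3}+\frac{\sigma^2k_3}{\omega^4}+O(|\omega|^{-5}).
\]
Let $E_p$ be the diagonal part of $K^p$. Gaussian averaging gives $\langle H\rangle=K$, $\langle H^2\rangle=K^2+\sigma^2$, $\langle H^3\rangle=K^3+2\sigma^2K$, and
\begin{align*}
\langle H^4\rangle&=K^4+\sigma^2(3K^2+E_2)+3\sigma^4,\\
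\langle H^5\rangle&=K^5+\sigma^2(4K^3+KE_2+E_2K+E_3)+7\sigma^4K .
\end{align*}
Expanding $(\omega-\Sigma-K)^{-1}$ yields the same expressions with $E_p$ replaced by $k_p$. The diagonal of $X$ is constant, so $\Tr X(E_p-k_p)=0$. The modified CPA thus reproduces $M_0,\ldots,M_4$ of all three spectra at every length, which helps to explain the agreement found in Ref.~\cite{DK}. In the next moment,
\begin{equation}\label{M5}
M_5-M_5^{\rm CPA}=2\sigma^2\sum_\bn(XK)_{\bn\bn}\left[(K^2)_{\bn\bn}-k_2\right]
\ \xrightarrow{L\to\infty}\ 4\sigma^2N_2\sum_{x\ge1}{\cal Y}(x)\,{\cal U}(x).
\end{equation}
Here ${\cal Y}(x)=\sum_{r\ge x}Y(r)$, and ${\cal U}$ is the same sum with $X$ replaced by $K$. The limit follows because on ring $x$ we have $(XK)_{\bn\bn}=\sum_rY(r)-{\cal Y}(x)-{\cal Y}(L+1-x)$, and likewise for $(K^2)_{\bn\bn}$. Unless the last sum in Eq.~(\ref{M5}) vanishes, the modified CPA makes an error of the same order in $L$ as the end term itself.

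\section{Conclusions}\label{concl}

We have determined how the averaged absorption, LD, and CD spectra of a disordered dipolar cylinder approach their bulk form. The length dependence observed numerically in Ref.~\cite{DK} has been replaced by an exact asymptotic law, valid for every nonzero Gaussian disorder strength and at all frequencies. Beyond the bulk and end terms, its displayed coefficients are fixed in closed form. The law excludes exponential saturation of the CD of the chlorosome model, rules out a logarithmically growing term, and leads to an extrapolation scheme with a proved order of accuracy. For absorption and LD it extends to larger unit cells and extended dipoles.

The functions $\chi_\nu$, $b_\nu$, $\zeta$, and $d$ are defined by convergent series and limits, and in practice they still have to be computed or measured. Our error constants are crude and deteriorate at weak disorder, so they do not tell at which length the asymptotic regime begins for a particular tube. We have performed no simulations. The expression for $X^{\rm CD}$ also presupposes a cylinder that is short compared with the wavelength. A direct numerical test would be to compare $L^3[P_\nu(L+1)-2P_\nu(L)+P_\nu(L-1)]$, averaged over a range of lengths, or more simply $\frac43L[2P_\nu(L)-3P_\nu(2L)+P_\nu(4L)]$, with the bulk response. By Eq.~(\ref{mainP}), the latter quantity tends to $a_\nu\chi_\nu^2$, with no adjustable parameter.

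\begin{thebibliography}{99}
\bibitem{DKK} C. Didraga, J. A. Klugkist, and J. Knoester, J. Phys. Chem. B {\bf 106}, 11474 (2002).
\bibitem{DKchiral} C. Didraga and J. Knoester, J. Chem. Phys. {\bf 121}, 946 (2004).
\bibitem{PSH} V. I. Prokhorenko, D. B. Steensgaard, and A. R. Holzwarth, Biophys. J. {\bf 85}, 3173 (2003).
\bibitem{DK} C. Didraga and J. Knoester, {\it Optical Spectra and Localization of Excitons in Inhomogeneous Helical Cylindrical Aggregates}, arXiv:cond-mat/0407571 (2004).
\bibitem{BVMK} E. A. Bloemsma, S. M. Vlaming, V. A. Malyshev, and J. Knoester, Phys. Rev. Lett. {\bf 114}, 156804 (2015).
\bibitem{BJK} A. S. Bondarenko, T. L. C. Jansen, and J. Knoester, {\it Exciton localization in tubular molecular aggregates: size effects and optical response}, arXiv:2003.10355 (2020).
\bibitem{TWB} I. Tinoco, R. W. Woody, and D. F. Bradley, J. Chem. Phys. {\bf 38}, 1317 (1963).
\bibitem{CYC} Y.-H. Chen, J. T. Yang, and K. H. Chau, Biochemistry {\bf 13}, 3350 (1974).
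\bibitem{KCR} K. N. Kudin, R. Car, and R. Resta, J. Chem. Phys. {\bf 122}, 134907 (2005).
\bibitem{RKY} S. Raghavan-Chitra, A. Koner, and J. Yuen-Zhou, {\it Permutationally symmetric molecular aggregates}, arXiv:2604.12395 (2026).
\bibitem{JS} H. Jiang and Y. Shi, {\it All-Disorder Localization for the One-Dimensional Anderson Model with Power-Law Hopping}, arXiv:2611.02724 (2026).
\bibitem{ET} J. T. Edwards and D. J. Thouless, J. Phys. C {\bf 4}, 453 (1971).
\bibitem{CFS} F. Constantinescu, J. Fr\"ohlich, and T. Spencer, J. Stat. Phys. {\bf 34}, 571 (1984).
\bibitem{KKN} M. Kaminaga, M. Krishna, and S. Nakamura, {\it A Note on the Analyticity of Density of States}, arXiv:1205.0077 (2012).
\bibitem{Balaban} T. Ba{\l}aban, Commun. Math. Phys. {\bf 89}, 571 (1983).
\bibitem{SGA} O. J. G. Somsen, R. van Grondelle, and H. van Amerongen, Biophys. J. {\bf 71}, 1934 (1996).
\bibitem{VKE} B. Velick\'y, S. Kirkpatrick, and H. Ehrenreich, Phys. Rev. {\bf 175}, 747 (1968).
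\end{thebibliography}

\end{document}
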